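# On Stable Noncommutative Multi-solitons in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

At leading order in $1/\theta$, the moduli space of $k$ solitons in $2d+1$ dimensional noncommutative scalar field theory is the Hilbert scheme of $k$ points in $\mathbb C^d$. We determine which of its torus-fixed points give stable solutions of the full theory at large but finite $\theta$. For $d\le3$ they are precisely the Borel-fixed ideals, up to relabelling of the axes. The exact moduli space through each such soliton is $\mathbb C^d$ times a flag manifold. In four spatial dimensions there is one such space for each partition of $k$ into distinct parts, and in six or more there are at least $\exp(ck^{2/3})$ of them. The Borel condition remains necessary for $d\ge4$, but is no longer sufficient. We also prove that the rotationally symmetric solitons filling the lowest oscillator levels are stable in every dimension. The main tool is a second Bogomolnyi-type identity, obeyed by the effective potential on the Hilbert scheme.

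**Contents**

1. Introduction
2. Solitons at finite $\theta$
3. The effective potential on the Hilbert scheme
4. Stable solitons
5. The moduli spaces at finite $\theta$

Appendix A. Control of the large $\theta$ expansion
Appendix B. A Hardy inequality

## 1. Introduction

Noncommutative scalar field theories have solitons which, at large $\theta$, are close to projection operators [1]. Gopakumar, Headrick and Spradlin [2] showed that the rank $k$ projections of least kinetic energy form the Hilbert scheme ${\rm Hilb}^k(\mathbb C^d)$. This is only an approximate moduli space, since a potential appears on it at the next order in $1/\theta$. For $d=1$ that potential was computed in [2,3], and it is lowest when all the solitons coincide.

For $d>1$, knowing that the solitons coincide says rather little, because coincident solitons have many shape moduli. Which shapes survive as stable solutions, and which of their moduli are exact?

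We study this question for the solutions that are diagonal in the oscillator basis. Each nonempty finite set $Y\subset\mathbb N^d$ of occupation numbers gives such a solution $\phi_Y$. Call $Y$ *Borel-fixed* if

$$n\in Y,\ n_s>0\quad\Longrightarrow\quad n-e_s\in Y\ \text{ and }\ n-e_s+e_r\in Y\ \text{ for all } r<s. \tag{1.1}$$

The monomials with exponents outside $Y$ then span a Borel-fixed, or strongly stable, ideal [4]. We take the noncommutativity parameters to be equal, and larger than a threshold depending on $Y$, $d$ and the potential. We will prove the following.

1. *For every $d$, the soliton $\phi_Y$ is unstable unless $Y$ is Borel-fixed after a permutation of the axes.*
2. *For $d\le3$, every Borel-fixed $Y$ gives a stable soliton. These sets also give stable solitons in every higher dimension.*
3. *For every $d$ and $M$, the set $\{n:n_1+\dots+n_d\le M\}$ gives a stable soliton. For every $d\ge4$, however, some Borel-fixed set gives an unstable one.*
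4. *The stable solitons in 2 and 3 are strict local minima of the energy modulo symmetries. Their exact moduli spaces are products of $\mathbb C^d$ with flag manifolds.*

Stability here is with respect to all perturbations, diagonal or not. One consequence is a sharp contrast with the plane, where there is a single stable diagonal soliton of each rank. For $d\ge2$ the number of inequivalent ones grows faster than any power of $k$. We do not settle whether there are further stable solitons, unrelated by symmetry to diagonal ones.

The closest earlier work is that of Durhuus, Jonsson and Nest [5,6]. They constructed the solutions $\phi_Y$, decided their stability at large $\theta$ for $d=1$, and proved the stability of the rank one soliton for all $d$. They also discussed, without full details, the extension of their method to other solitons with $d>1$. Stability in the plane was studied in [3,7] as well, and on the fuzzy sphere in [8]. The splitting of fluctuations into angular sectors used below is taken from [6,8]. The use of the sign of a symmetry zero mode is a familiar device in commutative field theory.

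## 2. Solitons at finite $\theta$

This section sets up the exact solutions and their fluctuation operator. The sectors which contain symmetry zero modes can be treated without perturbation theory, and they already force the condition (1.1).

### 2.1. Solitons and monomial ideals

Let $V$ be a real polynomial with nondegenerate local minima at $0$ and, after rescaling the field, at $1$. Take $V(0)=0$ and write

$$v_0=V''(0),\qquad v_1=V''(1),\qquad v=\min(v_0,v_1),\qquad \kappa=\frac1{v_0}+\frac1{v_1}.$$

Up to an overall factor, the energy of [2] is

$$E[\phi]={\rm Tr}\,V(\phi)+\frac\epsilon2\sum_{r=1}^d\|[a_r,\phi]\|^2,\qquad \epsilon=\frac2{\theta m^2}. \tag{2.1}$$

Norms and inner products of operators are Hilbert–Schmidt. The configuration space consists of the hermitian $\phi$ with $\|\phi\|^2+\sum_r\|[a_r,\phi]\|^2$ finite, which the Weyl map identifies with $H^1(\mathbb R^{2d})$. The energy is invariant under translations and under ${\rm U}(d)$. Its critical points satisfy

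$$\epsilon\Delta\phi+V'(\phi)=0,\qquad \Delta=\sum_r[a_r^\dagger,[a_r,\cdot\,]]. \tag{2.2}$$

Given a set $Y$ of $k$ points of $\mathbb N^d$, let $I=\mathbb N^d\setminus Y$, $P=\sum_{n\in Y}|n\rangle\langle n|$ and $Q=1-P$. For small $\epsilon$ there is a diagonal solution [6]

$$\phi_Y=\sum_n\phi_n|n\rangle\langle n|=P-\epsilon\eta+O(\epsilon^2),\qquad \eta=V''(P)^{-1}\Delta P. \tag{2.3}$$

Appendix A.1 gives a construction with the estimates we need. The projection $P$ lies on the Hilbert scheme when $Qa_rP=0$ for all $r$. This means that $Y$ is a $d$-dimensional Young diagram, or equivalently that $I$ is a monomial ideal.

We write $|n|=\sum_rn_r$, $N_r=a_r^\dagger a_r$, $N=\sum_rN_r$ and $J_{rs}=a_r^\dagger a_s$.

### 2.2. The fluctuation operator

The second variation of $E$ at $\phi_Y$ is $\langle Z,\mathcal LZ\rangle$, where

$$(\mathcal LZ)_{mn}=\epsilon(\Delta Z)_{mn}+U_{mn}Z_{mn},\qquad U_{mn}=\frac{V'(\phi_n)-V'(\phi_m)}{\phi_n-\phi_m}, \tag{2.4}$$

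with $U_{mn}=V''(\phi_n)$ if $\phi_m=\phi_n$. The soliton is *stable* if $\mathcal L\ge0$, and *unstable* otherwise.

The operator $\mathcal L$ preserves the *weight* $w=m-n\in\mathbb Z^d$. Its restriction $\mathcal L_w$ acts on operators $\sum_nx_n|n+w\rangle\langle n|$, and $\mathcal L_{-w}$ is equivalent to it by hermitian conjugation. The allowed sites $n$ form a translated orthant. The only off-diagonal entries of $\mathcal L_w$ join neighbouring sites $n$ and $n-e_r$, and they equal $-\epsilon\sqrt{n_r(n_r+w_r)}<0$.

Call a site *outgoing* if $n\in Y$ and $n+w\in I$, and *incoming* if $n\in I$ and $n+w\in Y$. These finitely many sites are *soft*: on them $U=O(\epsilon)$. On all other sites $U\ge v/2$.

The essential spectrum of $\mathcal L_w$ therefore lies in $[v/2,\infty)$. If there is spectrum below $v/2$, the Perron–Frobenius theorem says that the lowest eigenvalue is simple and has a strictly positive eigenvector.

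### 2.3. Zero modes

Call the weights $e_s$ and $e_s-e_r$, and their negatives, *roots*. Let $T=a_s^\dagger$ or $T=a_s^\dagger a_r$ be the symmetry generator of weight $w$. Commuting $T$ with (2.2) shows that $\psi=[T,\phi_Y]$ satisfies $\mathcal L_w\psi=0$. Its entries are positive multiples of $\phi_n-\phi_{n+w}$. Hence $\psi$ is positive on outgoing sites and negative on incoming ones. There are three cases.

If both kinds of site occur, $\psi$ changes sign and cannot be the ground state. The soliton is then unstable.

If neither kind occurs, then $\mathcal L_w\ge v/2$ and $\psi=0$.

Suppose finally that only one kind occurs, say outgoing. Split $\psi=\psi_+-\psi_-$ into its positive and negative parts. Since $\psi_-$ vanishes on the soft sites,

$$\tfrac v2\|\psi_-\|^2\le\langle\psi_-,\mathcal L_w\psi_-\rangle=\langle\psi_-,\mathcal L_w\psi_+\rangle\le0 .$$

Thus $\psi\ge0$, and it is the ground state. So $\mathcal L_w\ge0$, with kernel spanned by $\psi$.

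For $w=e_s$ there are always outgoing sites, because $Y$ is finite. Stability therefore requires $Y$ to be a Young diagram. For each pair $r\ne s$, it also requires $Y$ to be closed under at least one of the two moves $n\mapsto n\pm(e_r-e_s)$ within $\mathbb N^d$. The relation "$Y$ is closed under moving a quantum from $s$ to $r$" is transitive, so the axes can be ordered to make (1.1) hold. This proves statement 1.

From now on $Y$ is Borel-fixed. We have just seen that its root sectors are then non-negative, and that their only zero modes come from symmetries.

## 3. The effective potential on the Hilbert scheme

In the other sectors, the modes tangent to the Hilbert scheme cost no energy at order $\epsilon$. Their fate is decided by the effective potential. In this section we compute it for all $d$, in a form from which its Hessian can be read off.

### 3.1. A second Bogomolnyi identity

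In this subsection $P$ is any rank $k$ projection with $Qa_rP=0$ for all $r$. The operators $A_r=a_rP=Pa_rP$ commute. From $[a_r,P]=-Pa_rQ$ we get

$$\Delta P=G-K,\qquad G=\sum_rPa_rQa_r^\dagger P,\qquad K=\sum_rQa_r^\dagger Pa_rQ .$$

Minimizing over the first correction to $\phi=P$, as in [2], gives

$$E=kV(1)+\frac{dk}2\epsilon-\frac{\epsilon^2}2\left(\frac{{\rm Tr}\,G^2}{v_1}+\frac{{\rm Tr}\,K^2}{v_0}\right)+O(\epsilon^3). \tag{3.1}$$

Because the $A_r$ commute, ${\rm Tr}\,[A_r^\dagger,A_r][A_s^\dagger,A_s]$ and $\|[A_s^\dagger,A_r]\|^2$ are both equal to

$$R_{rs}={\rm Tr}\,PN_rPN_s+\|PJ_{rs}P\|^2-2\|a_ra_sP\|^2 .$$

Also $Pa_rQa_s^\dagger P=\delta_{rs}P+[A_s^\dagger,A_r]$. With $W=\frac12\sum_{r,s}R_{rs}$ it follows that

$${\rm Tr}\,P(\Delta P)^2={\rm Tr}\,G^2=d^2k+2W,\qquad {\rm Tr}\,Q(\Delta P)^2={\rm Tr}\,K^2=dk+2W. \tag{3.2}$$

The effective potential is thus $-\kappa\epsilon^2W$ plus a constant.

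Now replace one factor of $P$ by $1-Q$ in each of the first two terms of $R_{rs}$. Use $\|a_ra_sP\|^2={\rm Tr}\,PN_r(N_s-\delta_{rs})$ and, for $r\ne s$, $J_{rs}^\dagger J_{rs}=(N_r+1)N_s$. The terms ${\rm Tr}\,PN_rN_s$ cancel, leaving

$$\begin{aligned}R_{rr}&=2\,{\rm Tr}\,PN_r-2\|QN_rP\|^2,\\ R_{rs}=R_{sr}&={\rm Tr}\,PN_s-\|QJ_{rs}P\|^2-\langle QN_rP,QN_sP\rangle\qquad(r<s).\end{aligned} \tag{3.3}$$

Summing, we obtain the identity

$$W=\sum_ss\,{\rm Tr}\,PN_s-\sum_{r<s}\|QJ_{rs}P\|^2-\frac12\sum_r\|QN_rP\|^2-\frac12\|QNP\|^2. \tag{3.4}$$

It holds on the whole Hilbert scheme, including its singular points and exotic branches. The squares all vanish exactly when $P$ comes from a Borel-fixed set, and then

$$W=\sum_{n\in Y}{\rm ht}(n),\qquad {\rm ht}(n)=n_1+2n_2+\dots+dn_d. \tag{3.5}$$

### 3.2. The Hessian

Return to a Borel-fixed $Y$. For a finite matrix $X=QXP$ consider the curve

$$P_t=e^{t(X-X^\dagger)}Pe^{-t(X-X^\dagger)},\qquad Q_t=1-P_t. \tag{3.6}$$

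If an operator $T$ satisfies $QTP=0$, then

$$Q_tTP_t=t\,(T\cdot X)+O(t^2),\qquad T\cdot X\equiv Q[T,X]P .$$

Let $\mathcal T_w$ be the space of those $X$ of weight $w$ with $a_r\cdot X=0$ for all $r$. It is the weight $w$ part of the Zariski tangent space to the Hilbert scheme.

On $\mathcal T_w$ we have $N_r\cdot X=w_rX$, and ${\rm Tr}\,P_tN_s$ changes by $t^2w_s\|X\|^2+O(t^3)$. The coefficients of $t^2$ on the right of (3.3) are therefore

$$-2w_r(w_r-1)\|X\|^2\qquad\text{and}\qquad -w_s(w_r-1)\|X\|^2-\|J_{rs}\cdot X\|^2. \tag{3.7}$$

The coefficient of $t^2$ in (3.4) is then $-h_w(X)$, where

$$h_w(X)=q(w)\|X\|^2+\sum_{r<s}\|J_{rs}\cdot X\|^2, \tag{3.8}$$

$$q(w)=\frac12\sum_rw_r^2+\frac12\Big(\sum_rw_r\Big)^2-\sum_ssw_s. \tag{3.9}$$

The function $q$ is a difference of quadratic Casimirs of ${\rm SU}(d+1)$, of the kind that appears in Kostant's Laplacian [9].

As a check, take $d=1$ and $k=2$. In the relative coordinate $\sigma$ of [2], the potential found there corresponds to $W=1-\frac43|\sigma|^2+\cdots$, and the metric at the origin is $\frac23|d\sigma|^2$. The ratio of these coefficients is $q(2)=2$.

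In appendix A.2 we prove that $h_w$ governs the exact fluctuation operator:

*For fixed $w\ne0$ and small $\epsilon$, $\mathcal L_w$ is strictly positive if $h_w$ and $h_{-w}$ are positive definite on $\mathcal T_w$ and $\mathcal T_{-w}$. It has a negative eigenvalue if either form takes a negative value there.*

Appendix A.3 shows that all but finitely many sectors are positive uniformly for small $\epsilon$. The sector $w=0$ has no soft sites. So to prove stability, with no zero modes beyond those of the symmetries, it is enough to check that $h_w$ is positive definite for each nonzero weight that is not a root. This is automatic when $q(w)>0$, which leaves a finite list depending only on $d$.

## 4. Stable solitons

We now go through that list. It is convenient to use the basis $f_n=(a^\dagger)^n|0\rangle/n!$, in which $a_rf_n=f_{n-e_r}$ and $J_{rs}f_n=(n_r+1)f_{n+e_r-e_s}$ for $r\neq s$. Write

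$$Xf_n=c(n)f_{n+w},\qquad \|X\|^2=\sum_n|c(n)|^2\frac{n!}{(n+w)!},$$

where $c$ is a function on $\mathbb Z^d$ whose support $\Sigma$ consists of outgoing sites. The condition $X\in\mathcal T_w$ reads

$$c(n)=c(n-e_r)\qquad\text{whenever } n\in Y,\ \ n+w-e_r\in I. \tag{4.1}$$

In particular,

$$n\in\Sigma,\ \ n+e_r\in Y\quad\Longrightarrow\quad n+e_r\in\Sigma. \tag{4.2}$$

For $n\in Y$ with $n+w+e_r-e_s\in I$ we have

$$(J_{rs}\cdot X)f_n=\big[(n_r+w_r+1)c(n)-(n_r+1)c(n+e_r-e_s)\big]f_{n+w+e_r-e_s}, \tag{4.3}$$

and $J_{rs}\cdot X$ vanishes on the other basis vectors.

Write $m\preceq n$ if $\sum_{s\ge t}m_s\le\sum_{s\ge t}n_s$ for every $t$. For points of $\mathbb N^d$ this means that $m$ is reached from $n$ by the moves in (1.1), as one sees by listing the quanta of each in decreasing order of their index. So $Y$ is closed downward under $\preceq$, and $I$ is closed upward.

### 4.1. Up to $6+1$ dimensions

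It suffices to treat $d=3$, since adding an unoccupied axis changes neither $\mathcal T_w$ nor $h_w$ for the original weights. Put

$$j=w_1+w_2+w_3,\qquad (y_0,y_1,y_2,y_3)=(j,\,1-w_1,\,2-w_2,\,3-w_3).$$

Then $\sum y_i=6$ and $\sum(y_i-\frac32)^2=5+2q(w)$. So $q\le0$ exactly when $y$ is a permutation of $(0,1,2,3)$, $(1,1,1,3)$, $(0,2,2,2)$ or $(1,1,2,2)$. Discarding zero and the roots, we are left with five cases.

| Case | Weights | $q$ |
|---|---|---|
| (i) | those with $j\ge2$ | $\le0$ |
| (ii) | $(-1,-1,2)$, $(-2,1,1)$, $(-2,0,2)$, $(-1,-1,3)$, $(-2,2,1)$, $(-2,0,3)$ | $0$ |
| (iii) | $(1,-1,1)$ | $0$ |
| (iv) | $(-1,2,0)$, $(0,-1,2)$, $(-1,0,2)$ | $0,-1,-2$ |
| (v) | $(-1,1,1)$, $(-2,1,2)$ | $-2,-1$ |

In each case suppose that $X\in\mathcal T_w$ is nonzero.

**Case (i).** Here $w_1\le1$ and $w_3\ge0$. So the last nonzero component $w_s$ is positive, $s\ge2$, and $w\succeq e_1+e_s$. We show that these properties force $\mathcal T_w=0$.

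Choose $n\in\Sigma$ maximizing $n_1-n_s$. By (4.2), $n+e_1\in I$. Hence $n+w-e_s\in I$, and (4.1) gives $n-e_s\in\Sigma$, contradicting the choice of $n$.

**Case (ii).** Here $w_1<0<w_3$ and $w\succeq e_3-e_1$. Since $q=0$, we need only exclude $J_{12}\cdot X=J_{23}\cdot X=0$. Assume this, choose $n\in\Sigma$ maximizing $n_2$, and let $n'=n-e_1+e_2\in\mathbb N^3$.

If $n'\in Y$, then (4.3) for $J_{12}$ at $n'$ gives $(n_1+w_1)c(n')=n_1c(n)\ne0$, so $n'\in\Sigma$. If $n'\in I$, then $n+w+e_2-e_3\in I$, and (4.3) for $J_{23}$ at $n$ gives $n+e_2-e_3\in\Sigma$. Both conclusions contradict the choice of $n$.

**Case (iii).** Choose $n\in\Sigma$ maximizing $n_1+n_2$. Then $n+w+e_2-e_3=n+e_1$ lies in $I$ by (4.2), while $c(n+e_2-e_3)=0$. By (4.3), $J_{23}\cdot X\ne0$.

**Case (iv).** These are the weights $w=2e_s-e_r$ with $r<s$. In appendix B we prove that for them

$$\|J_{rs}\cdot X\|^2>2\|X\|^2. \tag{4.4}$$

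Since $q\ge-2$, this gives $h_w(X)>0$.

**Case (v).** Here $w=(-b,1,b)$ with $b=1$ or $2$. We first claim that

$$n+w-e_2=n-be_1+be_3\in Y\qquad\text{for all } n\in\Sigma. \tag{4.5}$$

Otherwise take a counterexample $n$ with $n_2$ least. By (4.1), $n-e_2\in\Sigma$. The point $m=n-e_2+e_1$ is in $Y$, hence in $\Sigma$ by (4.2), and it obeys (4.5) by minimality. Therefore $n'=m-e_1+e_3=n-e_2+e_3$ is in $Y$, and so in $\Sigma$. But $n'\succeq n$, so $n'$ is a counterexample with smaller second coordinate. This proves (4.5).

Let $s=2$ or $3$. From (4.5) we get $n-e_1+e_s\in Y$ for all $n\in\Sigma$, which says that $XJ_{1s}Q=0$.

Next, $n+e_1\in I$ for all $n\in\Sigma$. For if $n+e_1\in Y$, we would obtain in turn $n+e_1\in\Sigma$, $n+e_2\in Y$ and $n+e_2\in\Sigma$, and then (4.5) would put $n+w$ in $Y$. Since $w\succeq e_s$, it follows that $n+w+e_1-e_s\in I$, which says that $PJ_{1s}X=0$.

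Thus $J_{1s}\cdot X$ is the full commutator $[J_{1s},X]$. Using $[J_{1s}^\dagger,J_{1s}]=N_s-N_1$,

$$\|J_{1s}\cdot X\|^2=\|[J_{1s}^\dagger,X]\|^2+(w_s-w_1)\|X\|^2 .$$

The terms $s=2,3$ together are at least $(3b+1)\|X\|^2$, so again $h_w(X)>0$.

This exhausts the list. *For $d\le3$ and large $\theta$, the soliton $\phi_Y$ is stable if and only if $Y$ is Borel-fixed up to a permutation of the axes.*

### 4.2. Higher dimensions

Let $Y\subset\mathbb N^3$ be Borel-fixed, and regard it as a subset of $\mathbb N^d$ with $d>3$. A new weight with $\mathcal T_w\ne0$ has no negative component beyond the third, and has $w_s>0$ for some $s>3$.

No component of $w-e_s$ can be positive. If the $r$-th one were, then $n+w-e_r\in I$ for every $n\in\Sigma$, and (4.1) would make the finite set $\Sigma$ closed under $n\mapsto n-e_r$. Hence $w=e_s-p$ with $p\in\mathbb N^3$.

By (4.3), $\|J_{ts}\cdot X\|=\|X\|$ for $3<t<s$. Therefore

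$$h_w(X)\ge\Big(\tfrac12\sum_rp_r^2+\tfrac12(|p|-1)^2+\sum_rrp_r-\tfrac72\Big)\|X\|^2 .$$

The bracket is at least $1$ when $|p|\ge2$, and $w$ is a root when $|p|\le1$. This completes the proof of statement 2.

Next let $Y=\{|n|\le M\}$ with $d\ge2$, and put $j=\sum_rw_r$. If $j\le0$ there are no outgoing sites.

If $j\ge2$, pick $s$ with $w_s>0$ and any $r\ne s$. A point $n\in\Sigma$ maximizing $n_r-n_s$ has $|n|=M$ by (4.2). Then $n+w-e_s\in I$, so $n-e_s\in\Sigma$, a contradiction. Hence $\mathcal T_w=0$.

If $j=1$, the permutation symmetry of $\phi_Y$ lets us assume $w_1\ge\dots\ge w_d$. Every initial sum of $w$ is then a positive integer, so $\sum_{s\ge t}w_s\le0$ for $t\ge2$, and $\sum_ssw_s\le1$. Thus $q(w)\ge\frac12(\sum_rw_r^2-1)$, which is positive unless $w$ is the root $e_1$. These rotationally symmetric solitons are therefore stable in every dimension.

### 4.3. An unstable example

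The Borel condition ceases to be sufficient at $d=4$. For an integer $L\ge1$, let $Y$ be the union of

$$\begin{aligned}Y_0&=\{(i,y,0,0):i+y\le L+1\},\\ Y_1&=\{(i,y,1,0):i+y\le L-1\},\\ Y_2&=\{(i,0,0,1):i\le L-1\}.\end{aligned}$$

This set satisfies (1.1). Take $w=(0,1,-1,1)$, for which $q=-1$, and let $c$ be the indicator function of $Y_1$. Condition (4.1) only relates neighbouring points of $Y_1$, so $X\in\mathcal T_w$. With $H_L=1+\frac12+\dots+\frac1L$,

$$\|X\|^2=\sum_{y=0}^{L-1}\frac{L-y}{y+1}=(L+1)H_L-L .$$

Three kinds of term survive in (4.3):

- $J_{12}$ at the point $(L-1,0,1,0)$ contributes $L$ to (3.8).
- $J_{34}$ at the points of $Y_1$ with $i+y=L-1$ contributes $H_L$.
- $J_{34}$ at the points of $Y_2$ contributes $L$.

Altogether

$$h_w(X)=L(3-H_L), \tag{4.6}$$

which is negative for $L\ge11$. The choice $L=11$ gives an unstable Borel-fixed soliton of rank 168. Unoccupied axes do not affect the calculation, so the example works for all $d\ge4$. This completes statement 3.

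## 5. The moduli spaces at finite $\theta$

The stable solitons of section 4 have no zero modes except those generated by symmetries. As shown in appendix A.3, every nearby configuration off the symmetry orbit then has higher energy and is not a solution. The orbit is therefore an entire connected component of the space of static solutions. In this section we identify these components and count them.

### 5.1. Geometry

Consider the vector $\Psi_Y=\bigwedge_{n\in Y}|n\rangle$. By (1.1) it is annihilated by every $J_{rs}$ with $r<s$. It is thus a highest weight vector for ${\rm U}(d)$, with weight $\mu=\sum_{n\in Y}n$.

A symmetry carrying $\phi_Y$ to $\phi_{Y'}$ must match their spectral projections near the eigenvalue $1$. It cannot involve a translation, since the $a_r$ are nilpotent on the images of both projections. So $\Psi_{Y'}$ lies in the irreducible representation generated by $\Psi_Y$. If $Y'$ is also Borel-fixed, uniqueness of the highest weight vector gives $Y'=Y$. Different Borel-fixed sets therefore give different components.

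The stabilizer of the line through $\Psi_Y$ is ${\rm U}(d_1)\times\dots\times{\rm U}(d_p)$, where the $d_i$ are the multiplicities of the distinct entries of $\mu$. The root sectors of this subgroup have no soft sites, so by section 2.3 it also fixes $\phi_Y$. The exact moduli space is

$$\mathcal M_Y=\mathbb C^d\times\frac{{\rm U}(d)}{{\rm U}(d_1)\times\dots\times{\rm U}(d_p)}, \tag{5.1}$$

which proves statement 4. It is smooth whether or not the Hilbert scheme is smooth at $P$.

### 5.2. Counting and energies

For $d=2$, condition (1.1) says that the row lengths of $Y$ strictly decrease. There is one component for each partition of $k$ into distinct parts. It is $\mathbb C^2$ for a staircase $(M,M-1,\dots,1)$, and $\mathbb C^2\times\mathbb P^1$ otherwise. For $k=6$, for instance, the partitions $(6)$, $(5,1)$ and $(4,2)$ each give $\mathbb C^2\times\mathbb P^1$, while $(3,2,1)$ gives $\mathbb C^2$. By [10], the number of these components is asymptotic to

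$$\frac{e^{\pi\sqrt{k/3}}}{4\cdot3^{1/4}\,k^{3/4}} .$$

For $d\ge3$, let $M$ be the largest integer such that at most $k$ points of $\mathbb N^3$ have ${\rm ht}(n)\le M$. It is of order $k^{1/3}$. Take all points of height less than $M$, together with any set of points of height $M$ that contains $Me_1$. Then continue along the first axis until there are $k$ points.

The result is Borel-fixed, because each move in (1.1) lowers the height. The number of points of height $M$ is of order $M^2$. We obtain at least $\exp(ck^{2/3})$ inequivalent stable solitons for large $k$, with an absolute constant $c>0$. As always, $\theta$ is taken large after $k$ is fixed.

Their energies follow from (3.1), (3.2) and (3.5):

$$E[\phi_Y]=kV(1)+\frac{dk}2\epsilon-\epsilon^2\left[\frac k2\Big(\frac{d^2}{v_1}+\frac d{v_0}\Big)+\kappa\sum_{n\in Y}{\rm ht}(n)\right]+O(\epsilon^3). \tag{5.2}$$

The heights in a Borel-fixed set fill an interval starting at zero, so their sum is at most $k(k-1)/2$. Equality requires them to be distinct, and then $Y$ cannot contain both $2e_1$ and $e_2$. This leaves the single row $\{0,e_1,\dots,(k-1)e_1\}$ and, when $k\le d+1$, the set $\{0,e_1,e_2,\dots,e_{k-1}\}$. For $k>d+1$ the lightest stable diagonal soliton is therefore the single row, with moduli space $\mathbb C^d\times\mathbb P^{d-1}$.

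### 5.3. Unequal parameters in $4+1$ dimensions

The four-dimensional solitons do not depend on the assumption $\theta_1=\theta_2$. Fix $\tau=\theta_1/\theta_2\in(0,1)$ and put $\epsilon=2/(\theta_1m^2)$. The two terms of $\Delta$ now carry the factors $(\omega_1,\omega_2)=(1,\tau)$, and $W=\frac12\sum\omega_r\omega_sR_{rs}$.

Appendix A applies with these factors inserted, as does the argument of section 2.3 for translations. By (3.7), the Hessian is $q_\tau(w)\|X\|^2+\tau\|J_{12}\cdot X\|^2$, where

$$q_\tau(w)=w_1(w_1-1)+\tau w_2(w_1-1)+\tau^2w_2(w_2-1).$$

If $w_2=1$, this equals $(w_1-1)(w_1+\tau)$. Otherwise

$$q_\tau\ge\tfrac12(w_1^2-1)+\tfrac12(\tau w_2+w_1-1)^2,$$

with equality only for $w_2=0$ or $2$. So $q_\tau>0$ except at zero, at the translation weights $e_1,e_2$, at $(1,1)$, and possibly at $(0,w_2)$ with $w_2\ge2$. The last two kinds have $\mathcal T_w=0$, by the argument of case (i).

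Every partition into distinct parts, with its rows along the first axis, thus gives a stable soliton. The orientation modulus is lifted, and the exact moduli space is $\mathbb C^2$.

## Appendix A. Control of the large $\theta$ expansion

Here we justify the statements about the exact solutions made in sections 2, 3 and 5. Constants may depend on $Y$, $d$ and $V$, but not on $\epsilon$ unless stated.

### A.1. Construction

On diagonal operators,

$$(\Delta f)_n=\sum_r\big[(n_r+1)(f_n-f_{n+e_r})+n_r(f_n-f_{n-e_r})\big].$$

The sequence $g_n=(1+|n|)^{-d-4}$ obeys $|\Delta g|\le Cg$, so $(\epsilon\Delta+V''(P))g\ge\frac v2g$ for small $\epsilon$. Apply the maximum principle on finite boxes and pass to the limit. It follows that $\epsilon\Delta+V''(P)$ has an inverse bounded by $2/v$ in the norm $\sup_n|f_n|/g_n$.

With $\phi=P-\epsilon\eta+\chi$, equation (2.2) becomes

$$(\epsilon\Delta+V''(P))\chi=\epsilon^2\Delta\eta-\big[V'(\phi)-V''(P)(\phi-P)\big].$$

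Here $\eta$ has finite support and the bracket is at least quadratic in $\phi-P$. The contraction mapping theorem gives a solution with $|\chi_n|\le C\epsilon^2g_n$. This proves (2.3). The decay also puts $\phi_Y$, and its single and double commutators with symmetry generators, in the domain of $\Delta$.

### A.2. Reduction to the Hessian

Fix $w\ne0$ and treat the sectors $\pm w$ together. A hermitian fluctuation supported on their soft sites is $Z=X+X^\dagger$, with $X=QXP=X_w+X_{-w}$.

The block $\mathcal L'$ of $\mathcal L$ on the other sites is at least $v/2$. So the sign of $\mathcal L$ is that of its Schur complement $\mathcal S$, a quadratic form on the finite-dimensional space of such $Z$.

Write $u=\Delta P$. For $n\in Y$ and $m\in I$, equations (2.2)–(2.4) give

$$U_{mn}=-\epsilon(u_n-u_m)-\epsilon^2B_{mn}+O(\epsilon^3),$$

$$B_{mn}=(u_n-u_m)(\eta_n-\eta_m)-(\Delta\eta)_n+(\Delta\eta)_m .$$

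On the other sites $U=U_0+O(\epsilon)$, where $U_0$ is $v_1$ on the $PP$ block and $v_0$ on the $QQ$ block. For a fixed $f$ of finite support, $\mathcal L'U_0^{-1}f=f+O(\epsilon)$, and hence $\mathcal L'^{-1}f=U_0^{-1}f+O(\epsilon)$. Since $\Delta Z$ has finite support, $\mathcal S=\epsilon\mathcal S_1+\epsilon^2\mathcal S_2+O(\epsilon^3)$, with

$$\begin{aligned}\mathcal S_1&=\langle Z,\Delta Z\rangle-2\sum|X_{mn}|^2(u_n-u_m),\\ \mathcal S_2&=-2\sum|X_{mn}|^2B_{mn}-\frac{\|P(\Delta Z)P\|^2}{v_1}-\frac{\|Q(\Delta Z)Q\|^2}{v_0}.\end{aligned} \tag{A.1}$$

We compare these with expansions along the curve (3.6),

$$P_t=P+tZ+t^2(XX^\dagger-X^\dagger X)+O(t^3).$$

The form $\mathcal S_1$ is the coefficient of $t^2$ in $\langle P_t,\Delta P_t\rangle$. The Bogomolnyi identity of [2] states that $\langle P_t,\Delta P_t\rangle=dk+2\sum_r\|Q_ta_rP_t\|^2$. Hence

$$\mathcal S_1=2\sum_r\|a_r\cdot X\|^2 .$$

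This is non-negative, with kernel $\mathcal T_w\oplus\mathcal T_{-w}$. For the rest of the calculation let $X$ lie in this kernel. Varying $\mathcal S_1$ then gives

$$(\Delta Z)_{mn}=(u_n-u_m)X_{mn}\qquad(n\in Y,\ m\in I).$$

Using this relation, the coefficient of $t^2$ in ${\rm Tr}\,P_t(\Delta P_t)^2$ is

$$\|P(\Delta Z)P\|^2+2\sum|X_{mn}|^2\big[u_n(u_n-u_m)-(\Delta(Pu))_n+(\Delta(Pu))_m\big],$$

and that in ${\rm Tr}\,Q_t(\Delta P_t)^2$ is

$$\|Q(\Delta Z)Q\|^2+2\sum|X_{mn}|^2\big[-u_m(u_n-u_m)-(\Delta(Qu))_n+(\Delta(Qu))_m\big].$$

Divide these by $v_1$ and $v_0$ respectively and add. Since $\eta=Pu/v_1+Qu/v_0$, the result is $-\mathcal S_2$.

The curve $P_t$ need not lie on the Hilbert scheme, and at a singular point $X$ need not be tangent to any curve that does. Nevertheless (3.2), with $W$ defined by (3.4), holds along $P_t$ up to $O(t^3)$.

To see this, recall that its derivation used only the oscillator algebra, $P^2=P$, cyclicity of the trace, and the relations $Qa_rP=0$ and their adjoints. For $P_t$, the error is therefore a finite sum of terms

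$${\rm Tr}\,\big[(Q_ta_rP_t)(P_tM_tQ_t)\big]$$

and their conjugates. Here $M_t$ is a word in $P_t$ and the oscillators, whose oscillators have total weight $e_r$. The first factor is $O(t^2)$, because $a_r\cdot X=0$. At $t=0$ the word maps $|m\rangle$ to a multiple of $|m+e_r\rangle$, and $I+e_r\subset I$. So $PM_0Q=0$ and the second factor is $O(t)$.

Different weights are orthogonal in (3.4), so on the kernel of $\mathcal S_1$ we conclude that

$$\mathcal S_2=2\kappa\,\big[h_w(X_w)+h_{-w}(X_{-w})\big]. \tag{A.2}$$

If this is positive definite, then $\mathcal S_1+\epsilon\mathcal S_2\ge c\epsilon$ for small $\epsilon$, and $\mathcal S>0$. If it is negative on some vector, so is $\mathcal S$ for small $\epsilon$. This is the criterion of section 3.2.

### A.3. Large weights and local minimality

Let $X$ be any operator of weight $w$ in the form domain, and suppose that $w_r\ge k$ for some $r$. There are then no incoming sites. Uniformly in $w$, we have $U\ge-C\epsilon$ on the outgoing sites and $U\ge2\epsilon$ elsewhere. So

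$$\langle X,\mathcal LX\rangle\ge\epsilon\big[\langle X,\Delta X\rangle+2\|X\|^2-(C+2)\|XP\|^2\big].$$

From $a_rXP=[a_r,X]P+Xa_rP$ we get

$$w_r\|XP\|^2\le\|a_rXP\|^2\le2\langle X,\Delta X\rangle+2k\|X\|^2 .$$

Thus $\mathcal L_{\pm w}\ge\epsilon$ once $w_r\ge2k(C+2)$. Only finitely many sectors remain, so a single threshold for $\epsilon$ serves for all of them.

Now fix such an $\epsilon$ and one of the stable solitons of section 4. The kernel $\mathcal K$ of $\mathcal L$ is the tangent space to the symmetry orbit, and $\mathcal L$ has a positive lower bound on $\mathcal K^\perp$. Since also $\mathcal L\ge\epsilon\Delta-C$, it is coercive there in the $H^1$ norm.

The functional $E$ is smooth in that norm. Its restriction to the slice $\phi_Y+\mathcal K^\perp$ is therefore strictly convex near $\phi_Y$, with $\phi_Y$ as its only nearby critical point. By the implicit function theorem, applied to the finitely many orthogonality conditions, every configuration close to $\phi_Y$ is carried into this slice by a symmetry close to the identity. Hence every nearby configuration off the orbit has larger energy and is not a solution.

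## Appendix B. A Hardy inequality

We prove (4.4) for $w=2e_s-e_r$ with $r<s$. Both sides split into sums over the values of the remaining coordinates, so we may fix those and write $(i,y)=(n_r,n_s)$. This slice of $Y$ has rows $0\le i<l_y$, whose nonzero lengths strictly decrease.

The outgoing sites in row $y$ are those with $l_{y+2}+1\le i\le l_y-1$. By (4.1), $c$ takes a single value $c_y$ on them. Set $c_y=0$ if there are none, and $c_{-1}=0$. Applying (4.1) in the $s$ direction at the end of row $y$ gives

$$c_y=c_{y-1}\qquad\text{if } l_y-l_{y+1}\ge2. \tag{B.1}$$

Define $\gamma_0=0$ and $\gamma_y=|c_{y-1}|^2/(y(y+1))$ for $y\ge1$. Sums over $y$ run over the nonempty rows, and we abbreviate $l=l_y$, $l'=l_{y+1}$.

An outgoing site $(i,y)$ contributes $i\gamma_{y+1}$ to $\|X\|^2$. Group the sites $(i,y-1)$ with $l'<i\le l$ together with the sites $(i,y)$ with $l'<i<l$. These groups cover all the outgoing sites. The second set is nonempty only when (B.1) applies, and then $\gamma_{y+1}\le\gamma_y$. Hence

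$$\|X\|^2\le\sum_yM_y,\qquad M_y=\gamma_y\,(l^2-l'^2-l'). \tag{B.2}$$

The sites $(i,y)$ with $l'\le i<l$ in (4.3) give

$$\|J_{rs}\cdot X\|^2=\sum_yD_y,\qquad D_y=\frac1{y+1}\sum_{i=l'}^{l-1}\big|ic_y-(i+1)c_{y-1}\big|^2 .$$

We claim that, with $\Phi_y=\gamma_yl_y(2l_y-y+1)$,

$$D_y\ge\Phi_{y+1}-\Phi_y+2M_y+l\gamma_y. \tag{B.3}$$

Suppose first that $l-l'\ge2$. By (B.1), $D_y=(l-l')y\gamma_y$ and $\gamma_{y+1}=y\gamma_y/(y+2)$. Therefore

$$D_y-\Phi_{y+1}+\Phi_y-2M_y=\gamma_y\left(l+\frac{4l'(l'+1)}{y+2}\right),$$

which gives (B.3).

Suppose instead that $l'=l-1$, so that $M_y=l\gamma_y$. Write $c_y=(y+1)(y+2)z$ and $c_{y-1}=y(y+1)z'$, and put $\alpha=(l-1)(y+2)$, $\beta=ly$. Then $D_y=(y+1)|\alpha z-\beta z'|^2$. The identity

$$|\alpha z-\beta z'|^2=(\alpha-\beta)(\alpha|z|^2-\beta|z'|^2)+\alpha\beta|z-z'|^2$$

yields

$$D_y\ge(2l-y-2)(l'\gamma_{y+1}-l\gamma_y)=\Phi_{y+1}-\Phi_y+3l\gamma_y,$$

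which is again (B.3).

Finally, sum (B.3) over the rows. The $\Phi_y$ telescope and vanish at both ends, so

$$\|J_{rs}\cdot X\|^2\ge2\|X\|^2+\sum_yl_y\gamma_y .$$

By (B.2), the last sum vanishes only if $X=0$ on the slice. This proves (4.4).
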